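\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\er}{{\Diamond}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bD}{{\bf D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\si}{{\sigma}}
\newcommand{\io}{{\iota}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rT}{{\rm T}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\Ti}{\widetilde}
\newcommand{\MS}{{\medskip}}
\newcommand{\NI}{{\noindent}}

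\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\title[Coherent global stabilizations]{Coherent global stabilizations of polyfold Fredholm sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim stabilize a single polyfold Fredholm section by a finite dimensional family of multivalued perturbations, and propose extending this to systems of sections whose boundaries are built from one another. We carry out this extension for possibly infinite systems, allowing repeated factors, symmetries and fiber products. When the faces are Cartesian products, almost every member of the resulting family is a coherent transverse perturbation of all the sections at once. With fiber products such perturbations need not exist. In both cases we obtain stabilizations by finite rank bundles over the given ep-groupoids, and hence a coherent system of smooth global Kuranishi charts.
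\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polyfold theory \cite{HWZ} presents a compact moduli space as the zero set of a sc-Fredholm section $f:\Xx\to\Ww$ over an ep-groupoid. The main theorem of McDuff--Wehrheim \cite[Thm.2.1.2]{MW} gives such a section a global stabilization. This consists of a finite group $G$, a finite dimensional representation $E$, a nonsingular \'etale groupoid whose quotient by $G$ is a neighbourhood of the zero set, and an equivariant family of perturbations over this groupoid, parametrized by $E$, that makes $f$ transverse. Almost every small element of $E$ then yields a transverse multisection. Two features limit the use of this result.

\begin{itemize}
\item[(a)] It treats one section at a time. Floer theories involve infinitely many sections, each of whose boundary faces is a product or fiber product of others, and the perturbations must respect these identifications. The coherent version of the theorem is put forward in \cite[\S1]{MW} as the route to a general existence theorem for coherent perturbations, and is left open there. It is also anticipated in the appendix of \cite{FW}.
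\item[(b)] The nonsingular groupoid is in general not proper. The associated finite dimensional model is therefore a branched manifold, as in \cite{M}.
\end{itemize}

We remove both limitations. Theorem~\ref{thm:A} constructs a coherent stabilization of any system satisfying the axioms of Definition~\ref{def:system}. It has finitely many parameters for each section, and every value of the parameters gives coherent multisections with compact solution sets. For Cartesian systems almost every value is regular for all sections simultaneously. No energy cutoff is imposed. Theorem~\ref{thm:B} realizes the stabilization on proper groupoids, with orthogonal groups in place of $G$, and so produces coherent smooth global Kuranishi charts. The examples in \S\ref{ss:limits} show that the Cartesian hypothesis, the use of Lie groups, and the extra summand that appears on the faces of the charts are all unavoidable.

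\MS

Multisections on polyfolds are extended from the boundary in \cite[\S13--14]{HWZ} by means of structurability, and refinements for inductive use are discussed in \cite[Lecture 14]{FH}. For Kuranishi spaces, compatible perturbations are constructed by Fukaya--Oh--Ohta--Ono \cite{FOOO}, who use continuous families to handle fiber products, and by Ishikawa \cite{I}. Our packets follow the idea behind Ishikawa's grouped multisections, which is to remember how a multisection is a sum of simpler ones. Our local stabilizations are those of \cite[Lemma~5.4.1]{MW}.

Global Kuranishi charts were constructed from the geometry of holomorphic curves by Abouzaid--McLean--Smith \cite{AMS}. Coherent systems of them were built for Hamiltonian Floer theory by Bai--Xu \cite{BX1,BX2} and Rezchikov \cite{R}, and our compatibility on faces is modelled on theirs. For one abstract section, a finite dimensional orbifold chart can be reached by combining Yang's passage to Kuranishi structures \cite{Y} with \cite{J} and Pardon's work \cite[Rmk.1.5]{P}. We do not claim the existence of one such chart as new. Pardon's theorem on vector bundles is an essential input to Theorem~\ref{thm:B}, but is not needed for Theorem~\ref{thm:A}.

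\subsection{Overview of constructions}

We work by induction over the system. Each step has four parts.

\begin{itemize}
\item[(i)] The global finite group of \cite{MW} is replaced by a finite set of labels over each point, grouped into packets. A branch of the multisection chooses one label in each packet. The labels on a product come from its factors, and the isotropy may permute them.
\item[(ii)] The labels prescribed on the boundary extend to an \'etale space over a neighbourhood (Lemma~\ref{lem:etale}). On this space the perturbation is single valued, so it extends by a partition of unity (Proposition~\ref{prop:extend}).
\item[(iii)] Compactness is imposed for all parameters in a unit cube, a condition that passes to products. Transversality is achieved by new labels whose sections vanish on the boundary and nowhere else near the solutions. This is why the set of regular parameters has full measure, even though the parameters of repeated factors are not independent.
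\item[(iv)] Finite rank bundles on the faces embed compatibly into one bundle (Proposition~\ref{prop:corner}), through which the stabilization is then realized.
\end{itemize}

\NI{\bf Note to the reader:} As in \cite{MW}, the polyfold description is a hypothesis. We do not verify it for any particular geometric problem, and we do not discuss orientations. The further compatibility with disjoint unions of curves that is required in full symplectic field theory is not among our axioms. A reader interested only in multisections may skip \S\ref{ss:bundles} and \S\ref{ss:proofB}.

\section{Terminology and main results}

\subsection{Statement of main theorems}

We adopt the standing assumptions of \cite{MW}: M-polyfolds are tame and modelled on Hilbert spaces, and ep-groupoids $\Xx=(X,\bX)$ have paracompact realization $|\Xx|$. Morphisms are composed in categorical order. We write $G_x$ for the isotropy group at $x$ and $\rT^R_xX$ for the reduced tangent space at a smooth point, that is, the tangent space to its corner stratum. The word {\bf invariant} means compatible with all morphisms. An invariant set is called {\bf compact} if its realization is compact. A {\bf Euclidean bundle} is a sc-smooth finite rank bundle over the groupoid with an invariant sc-smooth inner product.

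A choice of {\bf distinguished faces} assigns invariantly to each $x$ a set $D(x)$ of local faces at $x$, so that for $y$ near $x$ the set $D(y)$ consists of the members of $D(x)$ that contain $y$. For $I\subset D(x)$ let $F_I$ be the germ of the intersection of the faces in $I$, with $F_\emptyset$ the germ of $X$. Let $\p^*X$ be the closed set where $D(x)\ne\emptyset$. No condition will be imposed on the other faces.

\begin{defn}\label{def:system}
Let $A$ be a countable partially ordered set in which each element has finitely many predecessors. For each $\al\in A$ suppose given a sc-Fredholm section functor $f_\al:\Xx_\al\to\Ww_\al$ with compact zero set, a choice of distinguished faces, and an invariant sc-smooth map $\ev:X_\al\to M_\al$ to a manifold without boundary, such that $\rd\,\ev$ is surjective on each $\rT^R_xX_\al$. We omit the subscript $\al$ for disjoint unions over $A$, and put
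$$
Z_x:=\rT^R_xX\cap\ker\rd\,\ev .
$$
These data form a {\bf coherent system} when they come with an M-polyfold $\bD$ of {\bf decompositions} $m:x\to(y_1,\dots,y_k)$. Here $k\ge1$ is locally constant, the source $s(m)=x$ and the {\bf components} $t_i(m)=y_i$ are sc-smooth maps to $X$, and the following hold.
\begin{itemize}
\item[(a)] The map $s$ takes a neighbourhood of $m$ sc-diffeomorphically onto a neighbourhood of $x$ in $F_{I(m)}$, for some $I(m)\subset D(x)$. Every pair $(x,I)$ with $I\subset D(x)$ occurs. The decompositions with $I(m)=\emptyset$ are the morphisms of $\Xx$. If $I(m)\ne\emptyset$ and $x\in X_\al$, then each $y_i$ lies in some $X_\be$ with $\be<\al$.
\item[(b)] Regard $t_i$ as a germ on $F_{I(m)}$. The preimage of each distinguished face at $y_i$ is a face $F_{I(m)\cup\{j\}}$, and this gives a bijection $\bigsqcup_iD(y_i)\to D(x)\less I(m)$.
\item[(c)] A morphism $(x_1,\dots,x_n)\to(y_1,\dots,y_k)$ is a surjection $\{1,\dots,k\}\to\{1,\dots,n\}$ together with a decomposition of each $x_j$ into the $y_i$ lying over $j$. These morphisms have a continuous composition, extending that of $\Xx$, which makes tuples a symmetric monoidal category under concatenation and permutation. Under the bijection in (b) we have $I(m\circ n)=I(m)\sqcup I(n)$. If $m,m'\in\bD$ have the same source and $I(m)\subset I(m')$, then $m'=m\circ n$ for a unique $n$.
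\item[(d)] There is a strong bundle isomorphism $\mu:s^*W\to\bigoplus_it_i^*W$ that extends the action of $\bX$, respects composition and permutations, and satisfies $\mu(m)f(x)=(f(y_i))_i$.
\item[(e)] If $x$ is smooth, then $(\rd t_1,\dots,\rd t_k)(Z_x)\supset\bigoplus_iZ_{y_i}$.
\item[(f)] Given compact invariant sets $K_\be\subset X_\be$ for $\be<\al$, the points of $X_\al$ that have a decomposition with $I(m)\neq\emptyset$ and all components in $\bigcup_\be K_\be$ form a compact set.
\end{itemize}
The system is {\bf Cartesian} if every $M_\al$ is a point.
\end{defn}

The model case is a flow category, in which the faces of $\Xx_{pq}$ are the products $\Xx_{pr}\times\Xx_{rq}$. A decomposition then cuts a trajectory at the breakings in $I$, orders the pieces and identifies them with objects $y_i$. The axioms also allow repeated factors, quotients by their permutations, and finite covers of products. Condition (e) allows fiber products over evaluation maps, since vectors that move no evaluation point are tangent to the fiber product. A single section, with arbitrary boundary and corners, is the case where $A$ is a point and no face is distinguished.

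An {\bf $\Xx$-space} is a space $S\to X$ with a continuous action of $\bX$. It is {\bf finite} if its fibers $S_x$ are finite and, over some neighbourhood $U$ of each $x$, it is a topological disjoint union of {\bf sheets} $S_\ell\ni\ell$, for $\ell\in S_x$, each projecting homeomorphically onto a closed subset of $U$. We identify sheets with their images.

\begin{defn}\label{def:label}
A {\bf labelled family} with finite dimensional parameter space $C$ consists of
\begin{itemize}
\item a finite $\Xx$-space $S$ of {\bf packets}, with an open invariant subset $S^\circ$ on which the projection to $X$ is a local homeomorphism;
\item a surjective finite covering of $\Xx$-spaces $B\to S$, whose points are called {\bf labels}, with $B^\circ$ the preimage of $S^\circ$;
\item an invariant choice of linear maps $\si(b):C\to W_x$ for $b\in B_x$, which is sc$^+$ on $B^\circ$ and whose closed support in $B$ lies in $B^\circ$.
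\end{itemize}
\end{defn}

For $b\in B_x$, restricting $\si$ to the sheet through $b$ and extending by zero gives a linear family $\si_b$ of sc$^+$-sections near $x$. For $u=(u_b)\in C^{B_x}$ we write $\si_u:=\sum_b\si_bu_b$. A {\bf branch} at $x$ with parameter $c\in C$ is a section $\sum_{\ell\in S_x}\si_{b_\ell}c$, where $b_\ell$ is any choice of one label in each packet. For $w\in W_x$ define
\begin{equation}\label{eq:La}
\La_c(w):=\frac{\#\{\mbox{choices }(b_\ell)\mbox{ with }\sum_\ell\si(b_\ell)c=w\}}{\#\{\mbox{choices }(b_\ell)\}} .
\end{equation}
The multisections of \cite[Cor.2.1.3]{MW} have this form, with one packet of $\#G_i$ labels for each local uniformizer $(U_i,G_i)$.

For a coherent system we use spaces $C_\al=\R^{d_\al}$, and on $\Xx_\al$ the parameter space $C_{\le\al}:=\bigoplus_{\be\le\al}C_\be$. Each $\si(b)$ is then defined, by projection, on the cube $Q:=\prod_\al[-1,1]^{d_\al}$.

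\begin{defn}\label{def:coh}
Labelled families on the $\Xx_\al$ are {\bf coherent} if each decomposition $m$ comes with an injection $\la(m):\bigsqcup_iS_{y_i}\to S_x$ and a lift to labels that is bijective on each packet, with the following properties.
\begin{itemize}
\item[(a)] These maps respect composition and permutations, and for $m\in\bX$ are inverse to the action. They define open and closed embeddings of $\bigsqcup_it_i^*S$ in $s^*S$, and likewise for $B$. They preserve $S^\circ$ and its complement.
\item[(b)] The images $S^I_x$, which depend only on $I=I(m)$, satisfy $S^I_x\cap S^J_x=S_x^{I\cup J}$.
\item[(c)] For $b\in B_{y_i}$ the map $\mu(m)\si(\la(m)b)$ is $\si(b)$, placed in the $i$th summand. On labels outside the image of $\la(m)$ we have $\si=0$.
\end{itemize}
\end{defn}

A {\bf solution} is a pair $(x,u)$ with $u\in Q^{B_x}$ and $f(x)=\si_u(x)$. Let $K(\si)\supset f^{-1}(0)$ be the set of $x$ that occur in solutions. We call $c\in Q$ {\bf regular for $\al$} if, whenever a branch $\nu$ with parameter $c$ at $x\in X_\al$ has $\nu(x)=f(x)$, the linearization $\rD_x(f-\nu)$ is surjective on $\rT^R_xX$. Thus $(f_\al,\La_c)$ is transverse and in general position over the boundary.

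\begin{thm}[{\bf Coherent global stabilization}]\label{thm:A}
Every coherent system carries a coherent labelled family $\si$ with the following properties.
\begin{itemize}
\item[(i)] Each $K_\al:=K(\si)\cap X_\al$ is compact. For any decomposition, $x\in K(\si)$ if and only if all $y_i\in K(\si)$.
\item[(ii)] At every solution $(x,u)$ we have
$$
\textstyle\rD_x(f-\si_u)Z_x+\sum_{b\in B_x}\im\si(b)=W_x .
$$
\item[(iii)] For every $c\in Q$, formula \eqref{eq:La} defines sc$^+$-multisection functors $\La_c:\Ww_\al\to\Q^{\ge0}$ with compact solution sets. They are coherent, in the sense that
$$
\textstyle\La_c(w)=\prod_i\La_c(w_i)\qquad\mbox{whenever }\ \mu(m)w=(w_1,\dots,w_k).
$$
\item[(iv)] Suppose the system is Cartesian. Then the parameters that are regular for $\al$ form an open subset of $Q$ of full measure. In particular, almost every $c\in Q$ is regular for all $\al$.
\end{itemize}
Moreover, any family with these properties on a downward closed subset of $A$ extends to one on $A$.
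\end{thm}

In (iv), it follows from \cite[\S15.2]{HWZ} that the $\La_c\circ f_\al$ are compact tame branched ep$^+$-subgroupoids. By (iii) their weights on each distinguished face are the products of the weights of the components.

\begin{thm}[{\bf Proper stabilization and global charts}]\label{thm:B}
For every coherent system there are invariant open sets $V_\al\supset f_\al^{-1}(0)$, Euclidean bundles $E_\al\to V_\al$ of constant rank $n_\al$ on whose fibers the isotropy groups act faithfully, and invariant sc$^+$ bundle maps $\tau:E_\al\to W_\al$, such that the following hold.
\begin{itemize}
\item[(i)] If $m$ is a decomposition of $x\in V$, then all $y_i\in V$. There are sc-smooth isometric embeddings $\io(m):\bigoplus_iE_{y_i}\to E_x$ that respect composition and permutations, are inverse to the action for $m\in\bX$, and satisfy
$$
\textstyle\mu(m)\,\tau=\bigl(\bigoplus_i\tau\bigr)\,\io(m)^* .
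$$
The orthogonal projections $q_I$ onto their images satisfy $q_Iq_J=q_{I\cup J}$.
\item[(ii)] The space
$$
T_\al:=\{(x,e)\in E_\al\ |\ \|e\|<1,\ f(x)=\tau(x,e)\}
$$
is cut out transversally and in general position, and so defines a smooth orbifold with corners. The map $\ev$ is a submersion on each of its strata. The smooth section $\s(x,e)=e$ has zero set $f_\al^{-1}(0)$, and $\|\s\|:|T_\al|\to[0,1)$ is proper.
\item[(iii)] Let $m$ be any decomposition of a point $x\in X$. If every $y_i$ lies under a point of $T$, then $x\in V$. For $x\in V$ and $e=\io(m)(e_1,\dots,e_k)+\kappa$ with $\kappa\perp\im\io(m)$, we have
$$
\textstyle(x,e)\in T\quad\Longleftrightarrow\quad\mbox{all }(y_i,e_i)\in T\ \mbox{ and }\ \sum_i\|e_i\|^2+\|\kappa\|^2<1 .
$$
\item[(iv)] The orthonormal frames of $E_\al$ form a nonsingular ep-groupoid $\Yy_\al$, in particular a proper one, with $|\Yy_\al|/O(n_\al)=|V_\al|$. On it $\tau$ is an equivariant stabilization parametrized by $\R^{n_\al}$. The frames over $T_\al$ form a smooth manifold with corners $P_\al$, on which $O(n_\al)$ acts with finite stabilizers. The section $\s$ becomes a proper equivariant smooth map from $P_\al$ to the open unit ball in $\R^{n_\al}$, and
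$$
\s^{-1}(0)/O(n_\al)\simeq|f_\al^{-1}(0)| .
$$
\end{itemize}
\end{thm}

\subsection{Scale calculus}

We use the following results of \cite{HWZ}.

\begin{itemize}
\item[(S1)] If $w_1,\dots,w_n$ are sc$^+$-sections over $U\subset X$, then $(y,u)\mapsto f(y)-\sum u_iw_i(y)$ is sc-Fredholm on $U\times\R^n$. The zero set of a sc-Fredholm section is locally compact and consists of smooth points, at which the linearization is Fredholm \cite[\S3.1]{HWZ}.
\item[(S2)] If the linearization at a zero is surjective on the reduced tangent space, then the same holds at nearby zeros. These form a smooth manifold with corners, whose strata are its intersections with the ambient strata and whose tangent spaces are the kernels of the linearizations \cite[Thms.3.1.22, 3.1.26, 5.3.10]{HWZ}.
\item[(S3)] An ep-groupoid has arbitrarily small local uniformizers $(U,G_x)$, metrizable realization, and invariant sc-smooth partitions of unity \cite[Prop.7.1.19, Thms.7.3.1, 7.5.7, Cor.5.5.17]{HWZ}. A smooth vector in $W_x$ over a smooth point extends to a sc$^+$-section with small support \cite[Lemma~5.3.3]{HWZ}.
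\end{itemize}

\begin{lemma}\label{lem:faces}
Let $\Xx$ be an ep-groupoid with distinguished faces.
\begin{itemize}
\item[(i)] For each local face $F_j$ at $x$ there is a sc-smooth retraction germ $\pi_j:X\to F_j$ that maps every local face at $x$ into itself.
\item[(ii)] Consider an invariant section over $\p^*X$ of a Euclidean bundle, or of $W[1]$, that is sc-smooth on each distinguished local face. It extends to an invariant sc-smooth section over $X$.
\item[(iii)] There is an invariant sc-smooth function $\rho:X\to[0,1]$ with zero set $\p^*X$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tame chart $O=r(U)$ with $U\subset[0,\infty)^n\times\E$, and let $I_0$ index the corner coordinates that vanish at $x$. The local faces are the sets $O\cap\{y_j=0\}$ for $j\in I_0$. Choose a convex neighbourhood $U'$ of $x$ on which the other corner coordinates of $y$ and of $r(y)$ are positive. Tameness \cite[Def.2.5.2]{HWZ} says first that $r$ preserves the degeneracy index. Hence $r$ maps the connected stratum of $U'$ indexed by $J\subset I_0$ into a stratum indexed by some $J'$ with $\#J'=\#J$. Applying $r$ to a nearby smooth point, we find a smooth $x'\in O\cap U'$ in the stratum of $x$. The second tameness condition gives a smooth $\xi\in\rT_{x'}O$ whose coordinates are $0$ on $J$ and $1$ on $I_0\less J$. Since $r(x'+\eps\xi)=x'+\eps\xi+o(\eps)$, we get $J'\subset J$, and so $J'=J$. Now define $\pi_j$ by setting $y_j=0$ and then applying $r$. This proves (i).

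In a local trivialization, the section in (ii) is given by maps $g_j$ from the faces $F_j$, $j=1,\dots,d$, to a sc-Banach space, which agree on overlaps. Put $g^0=0$ and $g^k=g^{k-1}+(g_k-g^{k-1})\circ\pi_k$. By (i), $g^k$ restricts to $g_j$ for all $j\le k$. In the case of $W[1]$, compose $g^d$ with the fiberwise projections of the strong bundle chart. Average these local extensions over $G_x$ and patch them by a partition of unity. For (iii), average and patch the products of the distinguished corner coordinates, and compose with $a\mapsto a/(1+a)$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\si_u$, $u\in\R^n$, be a linear family of sc$^+$-sections over $U\subset X_\al$, and let $w_1,\dots,w_d$ be further sc$^+$-sections. On the set of $(y,u)$ with $f(y)=\si_u(y)$, the condition
\begin{equation}\label{eq:open}
\rD_y(f-\si_u)Z_y+{\rm span}\{w_1(y),\dots,w_d(y)\}=W_y
\end{equation}
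is open.
\end{lemma}

\begin{proof}
Let $L$ be the reduced linearization of $(y,u,v)\mapsto f(y)-\si_u(y)-\sum v_iw_i(y)$ at a zero $(y,u,0)$. Since $(\rd\,\ev,\rd u)$ is onto, \eqref{eq:open} holds exactly if $(L,\rd\,\ev,\rd u)$ is onto. Equivalently, $L$ is onto and $(\rd\,\ev,\rd u)$ is onto on $\ker L$. By (S2), near such a point the zero set is a manifold with corners, and the condition says that the smooth map $(\ev,u)$ is a submersion on the stratum through the point. This is an open condition.
\end{proof}

\section{General construction principles}

\subsection{\'Etale neighbourhoods of finite spaces}

The following lemma allows labels to be continued off the boundary without a collar.

\begin{lemma}\label{lem:etale}
Let $S$ be a finite $\Xx$-space and $B\to S$ a surjective finite covering of $\Xx$-spaces. Then $S$ is a closed invariant subspace of an $\Xx$-space $\Ti S$ that projects to $X$ by a local homeomorphism, in such a way that
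\begin{itemize}
\item[(i)] $B$ extends to a surjective finite covering of $\Xx$-spaces $\Ti B\to\Ti S$;
\item[(ii)] $\Ti S$ and $\Ti B$ are the object spaces of ep-groupoids with metrizable realizations;
\item[(iii)] $S$ has a closed invariant neighbourhood $N\subset\Ti S$ that is a finite $\Xx$-space.
\end{itemize}
\end{lemma}

\begin{proof}
Over a small uniformizer $U$ around $x$, the group $G_x$ permutes the sheets of $S$ and of $B$. Thus $B\to S$ is the restriction of $U\times B_x\to U\times S_x$ to a closed invariant subset. Transporting this model by morphisms and refining, we obtain a locally finite cover of $|\Xx|$ by invariant open sets $O_k$, and finite coverings $B_k\to S_k\to O_k$, such that $S|_{O_k}$ is closed in $S_k$ and $B_k$ restricts to $B$. Choose closed invariant sets $A'_k\subset\intt A_k\subset A_k\subset O_k$ such that the interiors of the $A'_k$ cover $X$.

Let $H_{kl}$ be the space of triples $(a,a',\phi)$, where $a\in S_k$ and $a'\in S_l$ lie over the same point and $\phi$ is a bijection between the fibers of $B_k$ and $B_l$ over them. It is a finite covering of $S_k|_{O_k\cap O_l}$, possibly with empty fibers. Each point of $S|_{O_k\cap O_l}$ defines a triple, and these triples form a closed invariant set $\Delta_{kl}$. Choose an invariant continuous function $\delta_{kl}\ge0$ on $H_{kl}$ with zero set $\Delta_{kl}$. Call a triple {\it preferred} if $\delta_{kl}$ is strictly smaller on it than on every other triple with the same first entry. The preferred triples form an open invariant set containing $\Delta_{kl}$, and at most one of them lies over each $a$.

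Put $L(x)=\{k\,|\,x\in A_k\}$. Define $\Ti S_x$ to be the set of families $(a_k,\phi_{kl})_{k,l\in L(x)}$ over $x$ for which every $(a_k,a_l,\phi_{kl})$ is preferred and the $\phi_{kl}$ satisfy the cocycle condition. Such a family is determined by any one $a_k$. It continues to all nearby points $y$, because the conditions are open and $L(y)\subset L(x)$. Hence $\Ti S|_{\intt A_k}$ is identified with an open invariant subset of $S_k|_{\intt A_k}$, and the transition maps $a_k\mapsto a_l$ are continuous. This topologizes $\Ti S$, with $S$ as a closed subspace. The $\phi_{kl}$ glue the $B_k$ to the covering in (i).

Over each $\intt A_k$, the spaces $\Ti S$ and $\Ti B$ are open in finite coverings. They therefore have local uniformizers. They and their realizations are Hausdorff and have locally finite closed covers by metrizable subspaces, so are metrizable. An \'etale groupoid with local uniformizers and metrizable realization is proper (see \cite[\S3.2]{MW}), which gives (ii).

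Finally choose a closed invariant neighbourhood $N_k$ of $S$ in $S_k|_{\intt A_k}$ that lies in $\Ti S$. The locally finite union $N=\bigcup_kN_k|_{A'_k}$ is a neighbourhood of $S$ and is proper over $X$. It is thus locally a closed subset of a finite covering, which proves (iii).
\end{proof}

\subsection{Extension of labelled families}\label{ss:extend}

Suppose that a coherent labelled family is given on the $\Xx_\be$ for $\be<\al$. For $x\in X_\al$ and $\emptyset\ne I\subset D(x)$, choose a decomposition $m_I$ of $x$ with $I(m_I)=I$ and put
$$
\textstyle S^I_x:=\bigsqcup_iS_{y_i}.
$$
By Definition~\ref{def:system}(c), this is independent of $m_I$ up to a canonical bijection. By (a), these sets form a finite space $S^I$ over $F_I$. It has an open part $S^{I,\circ}$, a covering $B^I$, and a family $\si^I$ obtained from $\mu(m_I)^{-1}$.

For $I\subset J$ the factorization $m_J=m_I\circ n$ gives an injection $S^J_x\to S^I_x$. This factorization persists along $F_J$: by (a) and (b) we can continue both $m_I$ and $n$, and their composite is a continuous local inverse of $s$, so is the continuation of $m_J$. We therefore have open and closed embeddings $S^J\to S^I|_{F_J}$ that respect composition. By Definitions~\ref{def:system}(b) and \ref{def:coh}(b), inside $S^I_x$ we have
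\begin{equation}\label{eq:cap}
S^J_x\cap S^L_x=S^{J\cup L}_x\qquad\mbox{for }J,L\supset I .
\end{equation}

\begin{prop}\label{prop:extend}
The given family extends coherently to $\Xx_\al$, with parameter space $\bigoplus_{\be<\al}C_\be$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\it The faces glue to a finite $\Xx_\al$-space $S^\p$ over $\p^*X_\al$.}

By \eqref{eq:cap}, each $\ell\in S^I_x$ comes from $S^J_x$ for a largest set $J=J(\ell)$. Let $P^J\subset S^J_x$ consist of the elements with $J(\ell)=J$. Then $S^I_x=\bigsqcup_{J\supset I}P^J$. Define $S^\p_x:=\bigsqcup_{J\ne\emptyset}P^J$. It contains each $S^I_x$, and \eqref{eq:cap} now holds for all nonempty $J,L$.

Take a small neighbourhood of $x$. Since the embeddings are open and closed, we have $S^J_\ell=S^I_\ell\cap F_J$ if $I\subset J\subset J(\ell)$, while the sheet $S^I_\ell$ misses $S^J$ if $J\not\subset J(\ell)$. Put
$$
\textstyle Y_\ell:=\bigcup_{j\in J(\ell)}F_j,\qquad S^\p_\ell:=\bigcup_{j\in J(\ell)}S^{\{j\}}_\ell .
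$$
Then $S^\p_\ell$ is closed in $Y_\ell$ and meets $F_I$ in $S^I_\ell$ for $\emptyset\neq I\subset J(\ell)$. At a nearby point $y$, the set $S^\p_y$ has exactly one element $\ell'$ for each $\ell$ with $y\in S^\p_\ell$, and $J(\ell')=J(\ell)\cap D(y)$. With the topology glued from the faces, $S^\p$ is thus a finite $\Xx_\al$-space with sheets $S^\p_\ell$. In the same way the open parts glue to $S^{\p,\circ}$, whose sheet $S^{\p,\circ}_\ell$ is open in $Y_\ell$, and the $B^I$ glue to a covering $B^\p\to S^\p$.

By Definition~\ref{def:coh}(c), the $\si^I$ define one function $\si^\p$ on $B^\p$, which vanishes on labels over $\ell$ unless $J(\ell)=D(x)$. On the sheet of a label $b$ over $\ell$, its extension by zero equals $\si^{\{j\}}_b$ on $F_j$ for $j\in J(\ell)$, and vanishes on the other distinguished faces. So it is sc$^+$ on each face, and its support lies over $S^{\p,\circ}$.

\MS\NI{\bf Step 2:} {\it Construction of the packets and labels.}

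Apply Lemma~\ref{lem:etale} to $B^\p\to S^\p$, obtaining $\Ti B\to\Ti S\supset N$. Identify a neighbourhood of $\ell\in S^\p$ in $\Ti S$ with an open subset of $X_\al$. Using a metric there, with distances truncated at $1$, define
$$
h_\ell:={\rm dist}\bigl(\cdot,Y_\ell\less S^{\p,\circ}_\ell\bigr)-{\rm dist}\bigl(\cdot,S^\p_\ell\bigr).
$$
On $Y_\ell$ this function is positive on $S^{\p,\circ}$, zero on the rest of $S^\p$, and negative off $S^\p$. These sign conditions are convex. Moreover the germ of $Y_\ell$ at a nearby $\ell'\in S^\p$ is $Y_{\ell'}$. Averaging and patching therefore give an invariant continuous function $h$ on $\Ti S$ that has these signs on $Y_\ell$ near every $\ell\in S^\p$. Set
$$
S:=N\cap\{h\ge0\},\qquad S^\circ:=\intt N\cap\{h>0\},\qquad B:=\Ti B|_S .
$$
Near $\ell\in S^I$, the spaces $S$ and $S^\circ$ meet $F_I\subset Y_\ell$ exactly in $S^I$ and $S^{I,\circ}$. Hence the inclusions $S^I_x\subset S_x$ define maps $\la(m)$ satisfying (a) and (b) of Definition~\ref{def:coh}.

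\MS\NI{\bf Step 3:} {\it Construction of $\si$.}

Extend $\si^\p$ by zero to $\Ti B|_{\p^*X_\al}$. By Step 1 and Lemma~\ref{lem:faces}(ii), it extends to an invariant linear family of sc$^+$-sections on $\Ti B$. The support of $\si^\p$ is closed in $\Ti B$ and lies in the open set $B^\circ$. Multiply the extension by an invariant cutoff function that equals $1$ on this support and has closed support in $B^\circ$. The result is a labelled family with the same values over $\p^*X_\al$, so Definition~\ref{def:coh}(c) holds.
\end{proof}

\begin{rmk}\label{rmk:modify}
Coherence is preserved if $\si$ is multiplied by an invariant sc-smooth function on $X_\al$ that equals $1$ on $\p^*X_\al$. It is also preserved if we form the disjoint union $\si\sqcup\si'$ with a labelled family $\si'$ on $\Xx_\al$ that vanishes over $\p^*X_\al$, keeping the same maps $\la(m)$ for $I(m)\ne\emptyset$. \hfill$\er$
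\end{rmk}

\subsection{Finite rank bundles}\label{ss:bundles}

We need the following case of Pardon's theorem \cite[Thm.1.1]{P}: {\it a separated orbispace with compact coarse space carries a complex vector bundle of constant positive rank whose fibers are multiples of the regular representations of the isotropy groups.}

\begin{lemma}\label{lem:R}
Every compact invariant set $K\subset X$ has an invariant open neighbourhood carrying a Euclidean bundle $R$ of constant rank, with faithful isotropy action, such that the following holds. For each $x\in K$ and each orthogonal representation $N$ of $G_x$, the bundle $U\times N$ over a small uniformizer $U$ around $x$ has an equivariant sc-smooth isometric embedding into a sum of copies of $R$.
\end{lemma}

\begin{proof}
The restriction of $\Xx$ to $K$ is a separated orbispace, so it carries a continuous bundle $R_0$ as in Pardon's theorem. Give $R_0$ an invariant inner product. Averaging a local trivialization and taking its polar part identifies $R_0$ near $x$, equivariantly and isometrically, with the product bundle whose fiber is $(R_0)_x$. We thus obtain finitely many invariant open sets $O_k\subset X$ covering $K$, and flat Euclidean bundles $R_k\to O_k$ identified with $R_0$ over $K\cap O_k$. Let $g_{kl}$ be the transition maps over $K$.

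Patching locally constant approximations gives invariant sc-smooth maps $g'_{kl}:R_l\to R_k$ over $O_k\cap O_l$ with $g'_{lk}=(g'_{kl})^*$ and $\|g'_{kl}-g_{kl}\|<\frac14$ over $K$. Choose invariant sc-smooth functions $\chi_k$ supported in $O_k$ with $\sum\chi_k^2=1$ near $K$. The self-adjoint endomorphism
$$
\textstyle\Pi_x:=(\chi_k\chi_lg'_{kl})\quad\mbox{ of }\quad\bigoplus_{k:\,x\in O_k}(R_k)_x
$$
is, for $x\in K$, within $\frac14$ of the projection $(\chi_k\chi_lg_{kl})$, whose image is isomorphic to $(R_0)_x$. Near any point, $\Pi$ is the extension by zero of a sc-smooth endomorphism of a fixed finite sum of the $R_k$. So near $K$ the eigenspaces with eigenvalue greater than $\frac12$ sum to a sc-smooth Euclidean bundle $R$. For $x\in K$ we have $R_x\cong(R_0)_x$ as representations. Near $x$, the bundle $R$ is equivariantly isometric to $U\times R_x$, by averaging and taking polar parts as before. Since $R_x$ contains the regular representation, the claims follow.
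\end{proof}

A {\bf corner system} consists of Euclidean spaces $E^I_x$ for $\emptyset\ne I\subset D(x)$, forming sc-smooth bundles over the $F_I$, and sc-smooth isometric embeddings $\io_{IJ}:E^J\to E^I$ over $F_J$ for $I\subset J$. We require that these data be invariant and satisfy
\begin{align}
\io_{IJ}\io_{JL}&=\io_{IL}&&\mbox{for }I\subset J\subset L,\label{eq:comp}\\
\io_{IJ}^*\io_{IL}&=\io_{J,J\cup L}\,\io_{L,J\cup L}^*&&\mbox{for }I\subset J\cap L.\label{eq:BC}
\end{align}
Given \eqref{eq:comp}, the identity \eqref{eq:BC} says that the projections $q_J=\io_{IJ}\io_{IJ}^*$ of $E^I$ satisfy $q_Jq_L=q_{J\cup L}$.

\begin{prop}\label{prop:corner}
Suppose a corner system is defined near a compact invariant set $K$. Then over an invariant neighbourhood of $K$ there are a Euclidean bundle $E^\emptyset$ of constant rank and invariant sc-smooth isometric embeddings $\io_{\emptyset J}$ such that \eqref{eq:comp} and \eqref{eq:BC} also hold for $I=\emptyset$.
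\end{prop}

\begin{proof}
{\bf Step 1:} {\it Near any $x$, the $E^I$ have isometric trivializations in which all $\io_{IJ}$ are constant.}

We ignore the isotropy and use decreasing induction on $\#I$. Suppose this has been achieved for the $E^J$ with $J\supsetneq I$. Choose any isometric trivialization of $E^I$, and order $D(x)\less I$. Abbreviate $I\cup\{j\}$ by $Ij$. Assume that $a_j:=\io_{I,Ij}$ is constant for $j<k$. We will make $\io_{I,Ik}$ constant without changing these $a_j$.

With $\pi_k$ as in Lemma~\ref{lem:faces}, put $b:=\io_{I,Ik}\circ\pi_k$ on $F_I$ and $b_0:=b(x)$. Consider the standard intertwiner of two nearby projections,
$$
u:=b_0b^*+(1-b_0b_0^*)(1-bb^*).
$$
It satisfies $u(x)=1$, $ub=b_0$ and $u^*b_0=b$. For $j<k$ the map $\pi_k$ takes $F_{Ij}$ into $F_{Ijk}$. So on $F_{Ij}$, the identities \eqref{eq:BC} and \eqref{eq:comp} give
$$
b^*a_j=\io_{Ik,Ijk}\,\io_{Ij,Ijk}^*,\qquad bb^*a_j=a_j\,\io_{Ij,Ijk}\,\io_{Ij,Ijk}^* .
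$$
The right hand sides are constant, whence $b^*a_j=b_0^*a_j$ and $bb^*a_j=b_0b_0^*a_j$. It follows that $ua_j=a_j=u^*a_j$ on $F_{Ij}$. The orthogonal map $u(u^*u)^{-1/2}$ is sc-smooth near $x$, takes $b$ to $b_0$, and fixes $a_j$ on $F_{Ij}$. It is the required change of trivialization. Once all the $\io_{I,Ij}$ are constant, so are all the $\io_{IJ}$ by \eqref{eq:comp}.

\MS\NI{\bf Step 2:} {\it The proposition holds near each $x\in K$.}

Let $P^J\subset E^J_x$ be the orthogonal complement of the images of the $E^L_x$ with $L\supsetneq J$. Diagonalizing the commuting projections $q_{Ij}$ simultaneously gives $E^I_x=\bigoplus_{J\supset I}P^J$. By Step 1, the inclusions into $P:=\bigoplus_{J\ne\emptyset}P^J$ define maps $\io_{\emptyset J}$ near $x$ that satisfy \eqref{eq:comp} and \eqref{eq:BC}.

These two identities are preserved if we take the orthogonal sum of several solutions, with weights whose squares sum to $1$. Summing the translates of our solution under $G_x$, with weights $(\#G_x)^{-1/2}$, therefore gives an equivariant solution with values in the permutation representation $P^{G_x}$. By Lemma~\ref{lem:R} we may replace this target by a sum of copies of $R$.

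\MS\NI{\bf Step 3:} {\it Completion of the proof.}

Cover $|K|$ by finitely many such uniformizers, with solutions $\io^k_{\emptyset J}$ taking values in $R^{\oplus r_k}$. Choose subordinate invariant functions with $\sum\chi_k^2=1$ near $K$. Then $E^\emptyset:=\bigoplus_kR^{\oplus r_k}$ and $\io_{\emptyset J}:=(\chi_k\io^k_{\emptyset J})_k$ are as required.
\end{proof}

\section{Proofs of main theorems}

\subsection{Coherent stabilization and multisections}

We first record how compactness is controlled.

\begin{lemma}\label{lem:K}
Let $\si$ be a labelled family on $\Xx_\al$.
\begin{itemize}
\item[(i)] $K(\si)$ is closed and invariant. Every compact invariant set has a closed invariant neighbourhood $N$ for which $N\cap K(\si)$ is compact.
\item[(ii)] Multiplying $\si$ by an invariant sc-smooth function $B\to[0,1]$ on the labels does not enlarge $K(\si)$.
\end{itemize}
\end{lemma}

\begin{proof}
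Near $x$, the set $K(\si)$ is the projection of the zero set of $f-\si_u$ in $U\times Q^{B_x}$. Only finitely many coordinates of $u$ matter, and they range over a compact cube. The projection is therefore closed. By (S1) the zero set is locally compact, so after shrinking $U$ it has compact closure. Hence $|K(\si)|$ is closed and locally compact in the metrizable space $|\Xx_\al|$, which gives (i). Part (ii) holds because the cube is star-shaped.
\end{proof}

In Step 4 below we apply (ii) only to functions pulled back from $X_\al$, one for each summand of a disjoint union.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We argue by induction over $A$, never changing earlier choices. This also proves the last assertion of the theorem. Suppose that the family has been constructed for all $\be<\al$.

For any coherent extension and any decomposition $m$ of $x\in X_\al$, Definition~\ref{def:coh}(c) gives, along $F_{I(m)}$,
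\begin{equation}\label{eq:split}
\mu\circ(f-\si_u)=\bigl((f-\si_{u^i})\circ t_i\bigr)_i .
\end{equation}
Here $u^i$ is the restriction of $u$ to $B_{y_i}$, and these restrictions can be chosen independently. This proves the second claim in (i). By Definition~\ref{def:system}(f), it follows that $K(\si)\cap\p^*X_\al$ is compact.

\MS\NI{\bf Step 1:} {\it There is a coherent extension with $K(\si)$ compact.}

Take the extension from Proposition~\ref{prop:extend}. Let $N$ be a closed invariant neighbourhood of $K(\si)\cap\p^*X_\al$ such that $N\cap K(\si)$ is compact. The closed set $K(\si)\less\intt N$ is disjoint from $\p^*X_\al$. Choose an invariant cutoff function $\chi$ that vanishes on the former and equals $1$ on the latter. A point of $K(\chi\si)$ lies in $K(\si)$, and if it is not in $N$ then $\chi$ vanishes there and it is a zero of $f$. Thus
$$
K(\chi\si)\subset f_\al^{-1}(0)\cup\bigl(N\cap K(\si)\bigr)
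$$
is compact. Replace $\si$ by $\chi\si$.

\MS\NI{\bf Step 2:} {\it Construction of new packets.}

Let $x\in K(\si)$. For each solution $(x,u)$, the subspace $\rD_x(f-\si_u)Z_x$ is closed of finite codimension, so has a complement consisting of smooth vectors. By Lemma~\ref{lem:open} and compactness of the cube, there is one finite dimensional $G_x$-invariant space of smooth vectors that covers the cokernel for all these $u$. Extend a basis of it to sc$^+$-sections $w_1,\dots,w_d$ on a uniformizer $U$ around $x$. For each $g\in G_x$ the translates $g\cdot w_1,\dots,g\cdot w_d$ span the same space at $x$. By Lemma~\ref{lem:open} and compactness again, we may shrink $U$ so that each of these translated collections satisfies \eqref{eq:open} at every solution $(y,u)$ with $y\in U$.

Cover $|K(\si)|$ by finitely many such uniformizers $U_k$, with sections $w_{k,1},\dots,w_{k,d_k}$. Let $O_k$ be the saturation of $U_k$. Choose closed invariant sets $A_k\subset O_k$ and invariant cutoff functions $\chi_k$ supported in $\intt A_k$, which have no common zero on $K(\si)$. Put $C_\al:=\bigoplus_k\R^{d_k}$, and define
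$$
\textstyle S':=\bigsqcup_kA_k,\qquad S'^\circ:=\bigsqcup_k\intt A_k,\qquad B':=\bigsqcup_k\{g\in\bX\,|\,s(g)\in A_k,\ t(g)\in U_k\},
$$
$$
\textstyle\si'(g)c:=\chi_k(s(g))\,\mu(g)^{-1}\sum_lc_{k,l}\,w_{k,l}(t(g)).
$$
This is a labelled family whose $k$th packet depends only on the $k$th summand of $C_\al$. Consider the following condition on a solution $(y,u,v)$ of $f=\si_u+\si'_v$:
\begin{equation}\label{eq:star}
\begin{gathered}
\textstyle\rD_y(f-\si_u-\si'_v)Z_y+\sum_k\im\si'(b_k)=W_y\\
\mbox{for every choice of one label $b_k$ in each packet of $S'_y$.}
\end{gathered}
\end{equation}
It holds when $v=0$, by construction, and it is open by Lemma~\ref{lem:open}.

\MS\NI{\bf Step 3:} {\it After cutting off and rescaling $\si'$, the set $K(\si\sqcup\si')$ is compact and \eqref{eq:star} holds at all solutions.}

Choose a closed invariant neighbourhood $N$ of $K(\si)$ that meets $K(\si\sqcup\si')$ in a compact set. Multiply $\si'$ by a cutoff function that is supported in $N$ and equals $1$ near $K(\si)$. The new set $K(\si\sqcup\si')$ lies in $N$ and so is compact. Condition \eqref{eq:star} still holds when $v=0$.

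Let $H_\eps$ be the set of $y$ at which \eqref{eq:star} fails for some solution with $v\in\eps Q^{B'_y}$. For $0<\eps\le1$ these sets are closed subsets of $K(\si\sqcup\si')$, and they decrease as $\eps\to0$. A point in all of them would give, in the limit, a solution with $v=0$ at which \eqref{eq:star} fails. So some $H_\eps$ is empty, and we replace $\si'$ by $\eps\si'$.

\MS\NI{\bf Step 4:} {\it Definition of the family and proof of {\rm(i)--(iii)}.}

With $\rho$ as in Lemma~\ref{lem:faces}(iii), the family on $\Xx_\al$ is defined to be $\si\sqcup\rho\si'$. It is coherent by Remark~\ref{rmk:modify}, and satisfies (i) by Step 3 and Lemma~\ref{lem:K}.

At a point of $\p^*X_\al$, statement (ii) follows from \eqref{eq:split}, Definition~\ref{def:system}(e) and the inductive hypothesis. At a solution $(y,u,v)$ with $\rho(y)>0$, the triple $(y,u,\rho(y)v)$ is a solution for $\si\sqcup\si'$, and
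\begin{equation}\label{eq:rho}
\rD_y(f-\si_u-\rho\si'_v)=\rD_y\bigl(f-\si_u-\si'_{\rho(y)v}\bigr)-\si'_v(y)\,\rd\rho .
\end{equation}
The last term takes values in the sum of the spaces $\im\si'(b)$ with $v_b\ne0$. Hence (ii) follows from \eqref{eq:star}.

For (iii), note that near $x$ the function $\La_c$ is represented by the branches at $x$ with equal weights. Indeed, a packet whose sheet does not contain a nearby point $y$ contributes zero near $y$, whichever label is chosen. So $\La_c$ is a sc$^+$-multisection, and it is a functor since all the data are invariant. Each branch has the form $\si_u$ with all $u_b\in\{0,c\}$. The solution set is therefore a closed subset of $K_\al$. The product formula holds because labels in different packets are chosen independently, and the packets outside $S^{I(m)}_x$ contribute zero.

\MS\NI{\bf Step 5:} {\it Proof of {\rm(iv)}.}

Now $Z_x=\rT^R_xX$. Regularity for $\al$ depends only on the finitely many coordinates in $C_{\le\al}$. It is an open condition, by Lemma~\ref{lem:open} with $d=0$ and compactness of $K_\al$.

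Fix values of the $c_\be$, $\be<\al$, that are regular for all $\be<\al$. By induction almost all values have this property. By \eqref{eq:split}, a branch at a point of $\p^*X_\al$ restricts on $F_{I(m)}$ to a product of branches at the components. So Definition~\ref{def:system}(e) gives surjectivity at all solutions in $\p^*X_\al$, for every $c_\al$.

Cover $|K_\al|$ by finitely many open sets $U$ on which the sheets are defined and over which the solution set has compact closure. Fix one $U$ and one choice of labels, and let $\nu_{c_\al}$ be the corresponding branch. Consider the section
$$
(y,c_\al)\mapsto f(y)-\nu_{c_\al}(y)\qquad\mbox{on }\ (U\less\p^*X_\al)\times(-1,1)^{d_\al}.
$$
Its derivative in $c_\al$ has image $\sum_k\im\si'(b_k)$, where the $b_k$ are the chosen new labels. This space contains the image of the last term in \eqref{eq:rho}. By \eqref{eq:star}, the reduced linearization is therefore onto at every zero. By (S2) the zero set is a manifold with corners, and it is second countable by the choice of $U$.

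Apply Sard's theorem to the projection of each of its strata to $c_\al$. For a common regular value, $\rD_y(f-\nu_{c_\al})$ is onto on $\rT^R_yX$ at each zero. There are only finitely many choices of $U$ and of labels, so almost every $c_\al$ is regular. Fubini's theorem shows that the open set of parameters regular for $\al$ has full measure. Since $A$ is countable, the proof is complete.
\end{proof}

\subsection{Proper stabilization}\label{ss:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a family $\si$ as in Theorem~\ref{thm:A}. We construct by induction sets $V_\al\supset K_\al$, bundles $E_\al$, and embeddings $\io(m)$ with the properties in (i) that do not involve $\tau$. At the same time we construct linear maps
$$
p(b):E_x\to C_{\le\al},\qquad x\in V_\al,\ b\in B^\circ_x,
$$
that are invariant and sc-smooth in $b$, and define $\tau:=\sum_{b\in B^\circ_x}\si(b)p(b)$. This is a sc$^+$ bundle map because $\si$ has closed support in $B^\circ$. We require that
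\begin{itemize}
\item[(1)] each $p(b)$ has Euclidean operator norm less than $1$;
\item[(2)] $p(\la(m)b)=p(b)\,{\rm pr}_i\,\io(m)^*$ for $b\in B^\circ_{y_i}$, where $C_{\le\be}\subset C_{\le\al}$ in the obvious way;
\item[(3)] $\tau(E_x)=\sum_b\im\si(b)$.
\end{itemize}

\NI{\bf Step 1:} {\it Construction of the bundle.}

Consider the points $x\in X_\al$ such that, for every decomposition with $I(m)\ne\emptyset$, all components lie in $\bigcup_{\be<\al}V_\be$. They form an invariant open set, which contains $K_\al$ by Theorem~\ref{thm:A}(i). Over it put $E^I_x:=\bigoplus_iE_{y_i}$, and define $\io_{IJ}:=\io(n)$ from the factorization $m_J=m_I\circ n$, exactly as in \S\ref{ss:extend}. The projection of $E^I$ onto $E^J$ is the sum of the corresponding projections of the $E_{y_i}$. By induction these data therefore form a corner system. Proposition~\ref{prop:corner} provides a bundle $E^\emptyset$ and embeddings $\io(m):=\io_{\emptyset,I(m)}$ over a neighbourhood $V_\al$ of $K_\al$.

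\MS\NI{\bf Step 2:} {\it Construction of $p$.}

At $b\in B^\circ_x$, distinguish the local faces $j\in D(x)$ for which $b\in B^{\{j\}}_x$. By Definition~\ref{def:coh}(a) this is a choice of distinguished faces on the ep-groupoid with objects $B^\circ|_{V_\al}$. Formula (2) prescribes $p$ on each of these faces. If $b\in B^{\{j\}}_x\cap B^{\{k\}}_x=B_x^{\{j,k\}}$, then by \eqref{eq:comp} and induction both prescriptions agree with the one for $\{j,k\}$. Lemma~\ref{lem:faces}(ii) therefore gives an extension $p^0(b):E^\emptyset_x\to C_{\le\al}$ satisfying (2). It satisfies (1) on these faces, and hence everywhere after multiplication by a cutoff function that equals $1$ on them.

Next, for $x\in K_\al$ embed the permutation representation $(C_{\le\al})^{B_x}$ into a sum of copies of $R$ over a uniformizer around $x$, using Lemma~\ref{lem:R}. To a label on the sheet through $b\in B_x$ assign the adjoint of this embedding followed by the $b$th coordinate. These maps are jointly surjective at each point of the uniformizer. Multiply by cutoff functions and take the direct sum over a finite cover of $|K_\al|$. After shrinking $V_\al$, we obtain a Euclidean bundle $E^1$ and invariant maps $p^1(b):E^1_x\to C_{\le\al}$ that are jointly surjective onto $(C_{\le\al})^{B^\circ_x}$ for every $x\in V_\al$. Define
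$$
E_\al:=E^\emptyset\oplus E^1\oplus R,\qquad p:=(p^0,\ \eps\rho\,p^1,\ 0),
$$
where $\eps$ is a positive invariant sc-smooth function on $B^\circ|_{V_\al}$ small enough for (1) to hold. The summand $R$ makes the isotropy act faithfully.

Condition (2) holds since $\rho$ vanishes on $\p^*X_\al$. Together with Definition~\ref{def:coh}(c) it gives the formula for $\tau$ in (i). This formula implies (3) on $\p^*X_\al$ by induction, because $\io(m)^*$ is onto. Off $\p^*X_\al$, condition (3) follows from the joint surjectivity of $p^1$. This completes the induction and proves (i).

\MS\NI{\bf Step 3:} {\it Proof of {\rm(ii)--(iv)}.}

Suppose that $\|e\|\le1$ and $f(x)=\tau(x,e)$. Put $u_b=p(b)e$ for $b\in B^\circ_x$ and $u_b=0$ otherwise. By (1), $(x,u)$ is a solution, so $x\in K_\al$. In a local trivialization of $E_\al$, the linearization of $f-\tau$ in the base direction differs from $\rD_x(f-\si_u)$ by a map into $\sum_b\im\si(b)$. By (3), this sum is the image of the linearization in the fiber direction. Theorem~\ref{thm:A}(ii) now shows that the linearization of $f-\tau$ is onto on $Z_x\oplus E_x$.

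By (S1) and (S2), $T_\al$ is a manifold with corners on which $\ev$ is a submersion on each stratum. The morphisms act on it by local diffeomorphisms, with finite group uniformizers and Hausdorff realization, so it defines an orbifold. For $r<1$ the set $\{\|\s\|\le r\}$ is closed in a disc bundle over $K_\al$, and hence is compact. This proves (ii).

If every $y_i$ lies under a point of $T$, then every $y_i$ lies in $K(\si)$, and so $x\in K(\si)\subset V$. The equivalence in (iii) follows from the formula for $\tau$ in (i).

Finally, a faithful isotropy action on a fiber is free on its frames. So the frame groupoids over $V_\al$ and $T_\al$ are nonsingular. They are proper because they are bundles with compact fiber over proper groupoids. The pullback of $E_\al$ to its frame bundle is the product with the standard representation $\R^{n_\al}$. Hence (iv) follows from (ii).
\end{proof}

\subsection{Limits of the construction}\label{ss:limits}

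The first example is a version of the familiar problem with the diagonal in a fiber product.

\begin{example}
{\it Coherent transverse multisections need not exist for systems that are not Cartesian.} Let $A=\{\be<\al\}$. Take $X_\be=M_\be=S^2$, with $\ev$ the identity, $W_\be=\rT S^2$ and $f_\be=0$. Take $X_\al=[0,1]\times S^2$, with $M_\al$ a point, $W_\al=\rT S^2\oplus\rT S^2$ and $f_\al=0$. Decompose both ends as the fiber product $X_\be\times_{S^2}X_\be$. Since $S^2$ has nonzero Euler number, any multisection $\La$ of $W_\be$ has $\La(0_y)>0$ for some $y$. A coherent multisection of $W_\al$ then has weight $\La(0_y)^2>0$ at the zero vector over $(0,y)$. So one of its branches vanishes there. Its linearization maps $\R^3$ to $\R^4$ and cannot be onto. \hfill$\er$
\end{example}

\begin{example}
{\it The groups in Theorem~\ref{thm:B}{\rm(iv)} cannot be taken finite.} Let $\Xx$ be a teardrop orbifold and $W=0$, so that the zero set is all of $\Xx$. A nonsingular proper groupoid with a finite group action presenting $\Xx$ would be a manifold covering the teardrop, and there is no such manifold. \hfill$\er$
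\end{example}

\begin{example}
{\it The embeddings $\io(m)$ cannot all be taken to be isomorphisms.} Let $\E$ be the sc-Hilbert space whose $r$th level consists of the sequences with $\sum n^{2r}a_n^2<\infty$. Reindexing gives linear sc-isomorphisms $L_0:\E\times\R\to\E$ and $L_1:\E\times\R\to\E\times\E$. Let $f_\be$ be the identity of $\E$, regarded as a section, and let
$$
f_\al(a,v,w)=\bigl(v,\ w^3+(a-\tfrac12)^2w\bigr)\qquad\mbox{on }\ [0,1]\times\E\times\R .
$$
For $a=0,1$ the map $f_\al(a,\cdot)$ is a sc-diffeomorphism. Its composites with $L_0$ and $L_1$ identify the two ends with $X_\be$ and $X_\be\times X_\be$, and with $\mu=L_a$ we obtain a Cartesian system. The zero set of $f_\al$ is the interval $[0,1]\times\{0\}$. If the $\io(m)$ were isomorphisms, the rank of $E_\al$ along it would equal both $n_\be$ and $2n_\be$, and so would vanish. This is impossible, since $f_\al$ is not transverse at $a=\frac12$. \hfill$\er$
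\end{example}

\end{document}
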